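# The optimal spin squeezing of a dispersively probed ensemble in cavity QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest metrological gain that a coherent dispersive probe can generate in $N$ atoms inside a cavity with cooperativity $C$, spin flip probability $p$ and detection efficiency $\eta$. For large $N$ it equals $\sqrt{NC/[8p(1-\eta)]}$. The upper bound applies to the quantum Fisher information and makes no Gaussian approximation. It covers arbitrary detunings, collective rotations, measurements of the collected light and feedback. A protocol with constant controls attains it as ordinary spin squeezing. Quantum non-demolition measurement turns out to be optimal only at $\eta=1/2$.

*Introduction:* Light reflected from a cavity can squeeze a collective spin [1,2] in two ways. Its phase provides a quantum non-demolition (QND) measurement of the inversion [3,4]. Its intracavity intensity depends on the inversion, which generates one-axis twisting (OAT) [5,6]. Both mechanisms are limited by free-space scattering [7].

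Barberena, Chu, Thompson and Rey [8] compared the two within one model. At fixed detuning and in the Gaussian approximation they obtained

$$
\xi^2_{\rm QND}=\sqrt{\frac{2p}{\eta NC}},\qquad \xi^2_{\rm OAT}=\sqrt{\frac{32p}{3NC}},\tag{1}
$$

so that QND wins for $\eta>3/16$. Their numerics showed no benefit from mixing the two, and they left more elaborate dynamics open.

Many other strategies exist. The detector can erase the dephasing that accompanies twisting [9,10], and Leroux *et al.* [9] noted that this squeezes faster than QND at high efficiency. Twisting can be combined with a transverse drive [11,12], converted to two-axis twisting [13], or treated jointly with measurement [14,15]. Photon counting creates non-Gaussian states [16], and in superradiant decay the measurement basis can be adapted to improve squeezing [17]. To our knowledge, the limits obtained so far for this system each concern a particular scheme. General bounds on noisy metrology [18–22] constrain the sensing stage, whereas the question here is which states can be prepared.

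In this paper we optimize over all protocols for the model of Ref. [8]. The best metrological gain is asymptotically

$$
\boxed{\,G=\sqrt{\frac{NC}{8p(1-\eta)}}\,}\tag{2}
$$

No protocol exceeds $G$, and an explicit one reaches $\xi^2=1/G$. Both statements are proved for the finite-$N$ master equation, with controlled errors, in the Supplementary Material (SM).

*Model:* We measure time by the scattering dose $\tau=\int\gamma_{\rm sc}\,dt$, which absorbs any modulation of the probe power. With a collective drive $\boldsymbol\Omega$ added, the unconditional dynamics of Ref. [8] is

$$
\dot\rho=-i[\chi S_z^2+\boldsymbol\Omega\cdot\mathbf S,\rho]+\Gamma\mathcal D[S_z]\rho+\sum_{k=1}^N\Big\{\frac p4\big(\mathcal D[\sigma^k_x]+\mathcal D[\sigma^k_y]\big)+\frac{1-p}{4}\mathcal D[\sigma_z^k]\Big\}\rho .\tag{3}
$$

Here $\mathcal D[J]\rho=J\rho J^\dagger-\{J^\dagger J,\rho\}/2$, $\mathbf S=\sum_k\boldsymbol\sigma^k/2$ and $0<p\le1/2$. The probe-cavity detuning $d$, in half linewidths, fixes

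$$
\chi=\frac{Cd}{2(1+d^2)},\qquad \Gamma=\frac{C}{1+d^2}.\tag{4}
$$

The term $\Gamma$ is due to the cavity output, of which a fraction $0\le\eta<1$ is collected. The lost light dephases the spin at rate $\Gamma'=(1-\eta)\Gamma$.

A *protocol* starts from a coherent spin state and ends at a predetermined, arbitrary dose. In between it may:

- measure the collected light in any way, or keep it in a quantum memory;
- choose $d$ as any function of time and of the measurement record;
- apply arbitrarily fast collective rotations, also depending on the record.

As usual, continuous monitoring is understood as the limit of short time bins [23]. Light is not sent back into the cavity.

*Squeezing and Fisher information:* The Wineland parameter is $\xi^2=N\min_\perp{\rm Var}(S_\perp)/|\langle\mathbf S\rangle|^2$. To include non-Gaussian states we use the quantum Fisher information $F_b$ for rotations generated by $S_b$, evaluated on atoms and memory together, and define

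$$
W=F_x+F_y+F_z .\tag{5}
$$

This is the trace of the Fisher matrix, so it bounds the Fisher information about every axis. Any readout of a subsequent collective rotation, including time reversal, therefore has a gain over the standard quantum limit of at most $W/N$. In particular $\xi^{-2}\le W/N$ [24]. An overline will denote the average over records.

*Upper bound:* Define the small parameter

$$
\delta=\sqrt{\frac GN}+\frac1{(1-\eta)NC}.
$$

**Theorem 1.** *There are absolute constants $c,\delta_0>0$ such that, whenever $\delta\le\delta_0$, every protocol satisfies*

$$
\overline{\xi^{-2}}\le \overline W/N\le(1+c\delta)\,G .\tag{6}
$$

At fixed $C,p,\eta$ the correction is $O(N^{-1/4})$. A state heralded with probability $P$ has a gain of at most $(1+c\delta)G/P$.

The origin of the bound is as follows. Collected light creates Fisher information at a rate of at most $\eta\Gamma N^2$. Twisting creates it through correlations that the lost light destroys, and the net rate is essentially at most $\chi^2N^2/\Gamma'$. The sum is $N^2\mathcal C(d)$, where

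$$
\mathcal C(d)=\frac{C}{1+d^2}\Big[\eta+\frac{d^2}{4(1-\eta)}\Big]\le\frac{C}{4(1-\eta)} .\tag{7}
$$

The inequality is just $4\eta(1-\eta)\le1$. For a strongly squeezed state, spin flips remove Fisher information at the rate $2pW^2/N$, and balancing the two rates gives $W=NG$. The SM establishes this balance, with its constant, for arbitrary permutation-invariant states.

*Saturating the bound:* Equation (7) favors large detuning. We detect the output quadrature orthogonal to the one used for QND. Its record only reveals a random rotation about $z$, which feedback undoes. This is the erasure of Ref. [9], and it replaces $\Gamma$ by $\Gamma'$ in Eq. (3). We then add a weak twist-and-turn drive $\Omega S_x$, start from the state polarized along $x$, and choose

$$
d=2(1-\eta)\sqrt G,\qquad \Omega=\frac{\chi N}{G},\qquad \tau=\frac{T\sqrt G}{\chi N}\simeq\frac{T}{2pG}.\tag{8}
$$

**Theorem 2.** *Fix $C$, $p$ and $T>0$, and let $N\to\infty$. The efficiency may depend on $N$, provided $(1-\eta)^3N\to\infty$. The protocol (8) deterministically prepares a state with*

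$$
\xi^2\le\frac1G\Big[\coth T+\frac1{\sinh^2T}+O\big(G^{3/2}/N\big)\Big].\tag{9}
$$

*Its noise area, the geometric mean of the extremal transverse variances in projection-noise units, stays bounded.*

In this regime $\delta\to0$. Letting $T$ grow after $N$, the two theorems show that the optimal values of $\overline{\xi^{-2}}/G$ and $\overline W/(NG)$ both tend to 1. The $T$-dependent factor in Eq. (9) costs 0.47 dB at $T=2$ and 0.06 dB at $T=3$. The drive helps because it holds the squeezed axis at the tilt that best balances spin flips against collective dephasing. Plain OAT passes through that tilt only once.

*Comparison with QND and OAT:* Equations (1) and (2) give

$$
G\xi^2_{\rm QND}=\frac1{\sqrt{4\eta(1-\eta)}},\qquad G\xi^2_{\rm OAT}=\sqrt{\frac4{3(1-\eta)}} .\tag{10}
$$

The optimum improves on the better of the two by the following amounts.

| $\eta$ | 0 | 3/16 | 1/2 | 0.9 | 0.99 |
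|---|---|---|---|---|---|
| Improvement (dB) | 0.6 | 1.1 | 0 | 2.2 | 7.0 |

Much of the improvement at high efficiency is due to erasure. Replacing $\Gamma$ by $\Gamma'$ in the OAT calculation of Ref. [8] gives $G\xi^2=\sqrt{4/3}$. The drive supplies the remaining 0.6 dB, and Theorem 1 shows that nothing further is available.

*Summary and conclusions:* The threshold $\eta=3/16$ is replaced by the following picture.

- **$\eta\neq1/2$:** Driven twisting with erasure is optimal. It strictly outperforms QND, OAT and OAT with erasure.
- **$\eta=1/2$:** QND ties with it.
- **Resonant probing:** If $d=0$ is imposed, the QND value in Eq. (1) is asymptotically optimal among all detection and feedback schemes.
- **Non-Gaussian states:** They give no advantage on average at leading order.

These results are asymptotic, and we have not evaluated $c$ or $\delta_0$. They concern the effective model (3) and inherit its conditions of validity [8]. They do not cover $p=0$, $\eta=1$, nonclassical probes, single-atom control, or stopping at a dose that depends on the record.

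## Supplementary Material

We first collect properties of the Fisher information and compute the evolution of $W$. We then bound the effect of depolarization and prove the two theorems.

We write $A\circ B=(AB+BA)/2$ and $\partial_aA=i[S_a,A]$, so that $[\partial_a,\partial_b]=-\epsilon_{abc}\partial_c$. Until the last section, constants in $O(\cdot)$ are absolute.

### Fisher information and its purification

Let $\rho$ be the state of atoms and memory for a given record. It commutes with all permutations of the atoms. We may assume that it has full rank: mix in a multiple of the identity, integrate the inequalities below, and use the continuity of $F_b$.

The symmetric logarithmic derivative $L_b$ is defined by $\langle\partial_bA\rangle=\langle L_b\circ A\rangle$ for all $A$. It is unique, so it also commutes with permutations. We use two standard variational formulas [25,26]:

$$
F_b=\langle L_b^2\rangle=\langle\partial_bL_b\rangle=\max_L\big[2\langle\partial_bL\rangle-\langle L^2\rangle\big]=4\min_h\|(S_b-h)\psi\|^2 .\tag{S1}
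$$

Here $\psi$ is any purification of $\rho$, $L$ is Hermitian, and $h$ is Hermitian on the purifying system $E$. Expectation values are taken in $\psi$.

For $\psi=\sum_i\sqrt{\rho_i}\,|i\rangle|i\rangle$ one has

$$
(L_b)_{ij}=2i\frac{\rho_i-\rho_j}{\rho_i+\rho_j}(S_b)_{ij},\qquad (h_b)_{ji}=\frac{2\sqrt{\rho_i\rho_j}}{\rho_i+\rho_j}(S_b)_{ij},
$$

where $h_b$ is the minimizer. Direct substitution gives

$$
(S_b-h_b)\psi=\tfrac i2L_b\psi .\tag{S2}
$$

The matrix $2\sqrt{\rho_i\rho_j}/(\rho_i+\rho_j)$ is positive semidefinite with unit diagonal. Entrywise multiplication by it is therefore a contraction, and $\|h_b\|\le N/2$. Set

$$
\mathbf n=2\mathbf h/N,\qquad \mathbf s=2\mathbf S/N,\qquad \varepsilon=(\sqrt W+1)/N .
$$

The vector $\mathbf n$ commutes with every operator on atoms and memory. It also behaves almost classically.

**Lemma 1.** *Let $f$ be a real polynomial of bounded degree with bounded coefficients. Reordering the factors in $f(\mathbf n)\psi$, or replacing $\mathbf n$ by $\mathbf s$, changes this vector by $O(\varepsilon)$. Moreover, the expectations of $f^2$ and $f^2(1-|\mathbf n|^2)$ are at least $-O(\varepsilon)$.*

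*Proof.* All $n_a$ and $s_a$ have norm at most 1, and $\|(n_a-s_a)\psi\|\le\sqrt W/N$ by Eq. (S2). In a monomial acting on $\psi$, replace the rightmost $n_a$ by $s_a$, move it to the left of the remaining $n$'s, and repeat. The result is a monomial in the $s_a$, which commute up to $2/N$. For the last claim, order $f(\mathbf n)$ to be Hermitian. Its square is positive and commutes with $1+2/N-|\mathbf s|^2\ge0$. ∎

### Evolution of the total Fisher information

We split a time bin $\Delta\tau$ into four steps. This reproduces Eq. (3) as $\Delta\tau\to0$.

**(i) Control.** Operations on the memory, including measurements, cannot increase $\overline W$. A collective rotation conditioned on the record leaves the trace $W$ unchanged.

**(ii) Collected light.** The outgoing bin is a qubit in $|0\rangle$, with Pauli operator $\mu_x$. It interacts through $U=e^{-i\alpha S_z\mu_x}$, with $\alpha^2=\eta\Gamma\Delta\tau$, and joins the memory. We have $U^\dagger S_xU=S_x\cos\alpha-S_y\mu_x\sin\alpha$. The trial operator $h_x\cos\alpha$ in Eq. (S1) shows that the new $F_x$ is at most $F_x\cos^2\alpha+4\langle S_y^2\rangle\sin^2\alpha$. The same holds with $x\leftrightarrow y$, and $F_z$ does not increase. Hence

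$$
\Delta W\le4\eta\Gamma\langle S_x^2+S_y^2\rangle\,\Delta\tau .\tag{S3}
$$

**(iii) Excess local dephasing.** The local noise is an isotropic part, with rate $p/4$ for each Pauli operator, plus $\frac{1-2p}{4}\sum_k\mathcal D[\sigma_z^k]$. Realize the latter with one fresh qubit per atom and the unitary $\prod_ke^{-i\alpha\sigma_z^k\mu_x^k}$, now with $\alpha^2=(1-2p)\Delta\tau/4$. The trial operators $h_{x,y}\cos2\alpha$ show that $F_x$ and $F_y$ each grow by at most $N\sin^22\alpha$. Discarding the qubits cannot increase them, so

$$
\Delta W\le2N\Delta\tau .\tag{S4}
$$

**(iv) Twisting, lost light and isotropic noise.** Define

$$
\mathbf m=\hat z\times\mathbf n,\qquad \mathbf K=\partial_z\mathbf L-\hat z\times\mathbf L,\qquad D^k_{ab}=i[\sigma_a^k,L_b],\qquad \mathcal E=\sum_{k,a,b}\langle(D_{ab}^k)^2\rangle .
$$

We claim that, exactly,

$$
\dot W=2\chi N\langle\mathbf m\cdot\mathbf K\rangle-\Gamma'\langle|\mathbf K|^2\rangle-\frac p4\mathcal E .\tag{S5}
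$$

The three contributions add, and we may hold the optimizers in Eq. (S1) fixed when differentiating.

For the twisting we use the minimum in Eq. (S1). Since $\mathbf S^2$ is conserved and $i[S_z^2,\mathbf S]=2S_z\circ(\hat z\times\mathbf S)$,

$$
\dot W=-8\chi\langle\mathbf h\cdot i[S_z^2,\mathbf S]\rangle=16\chi\langle(\hat z\times\mathbf h)\cdot(S_z\circ\mathbf S)\rangle .
$$

On the other hand, Eq. (S2) gives

$$
\langle(\hat z\times\mathbf h)\cdot\partial_z\mathbf L\rangle=4\,{\rm Re}\,\langle S_z(\hat z\times\mathbf h)\cdot(\mathbf S-\mathbf h)\rangle .
$$

The term $(\hat z\times\mathbf h)\cdot\mathbf h=[h_x,h_y]$ is anti-Hermitian and drops out. Thus $\dot W=4\chi\langle(\hat z\times\mathbf h)\cdot\partial_z\mathbf L\rangle$. Also, $\langle h_bL_b\rangle=-2i\langle h_b(S_b-h_b)\rangle$ is both real and imaginary, so it vanishes. We may therefore replace $\partial_z\mathbf L$ by $\mathbf K$, which gives the first term of Eq. (S5).

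For a dissipator $\mathcal L=\sum_J\mathcal D[J]$ with Hermitian $J$ we use the maximum in Eq. (S1). The identity $\mathcal L^\dagger(L^2)=2L\circ\mathcal L^\dagger L+\sum_J(i[J,L])^2$ and the definition of $L_b$ give the Fisher information flow (compare Refs. [21,27])

$$
\dot F_b=2\langle[\mathcal L^\dagger,\partial_b]L_b\rangle-\sum_J\langle(i[J,L_b])^2\rangle .
$$

Isotropic noise commutes with $\partial_b$, so it contributes $-p\mathcal E/4$. For the lost light, $\mathcal L^\dagger=\Gamma'\partial_z^2/2$, and

$$
[\partial_z^2,\partial_x]=-2\partial_y\partial_z-\partial_x,\qquad[\partial_z^2,\partial_y]=2\partial_x\partial_z-\partial_y .
$$

Its contribution is thus $-\Gamma'\langle(\partial_zL_x+L_y)^2+(\partial_zL_y-L_x)^2+(\partial_zL_z)^2\rangle$. This proves Eq. (S5).

### A sharp inequality for depolarization

Permutation symmetry enters here and fixes the constant in Eq. (2). Define

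$$
\lambda=4pG,\qquad g=\frac{CN^2}{4(1-\eta)},\qquad\text{so that}\qquad \frac{\lambda^2N}{8p}=g,\quad \lambda NG=2g .
$$

**Lemma 2.** *Let $X_{ab}$ be Hermitian polynomials in $\mathbf n$ as in Lemma 1, and let $\mathbf X_b$ be the vector with components $X_{ab}$. Then*

$$
\lambda\sum_{a,b}\langle X_{ab}\,\partial_aL_b\rangle-\frac p4\mathcal E\le g\Big[\sum_b\langle|\mathbf X_b\times\mathbf n|^2\rangle+O(\varepsilon)\Big].\tag{S6}
$$

*Proof.* Taking the commutator of $\{\sigma_a^k,\sigma_e^k\}=2\delta_{ae}$ with $L_b$ gives

$$
\sigma_e^k\circ D^k_{ab}+\sigma_a^k\circ D_{eb}^k=0 .\tag{S7}
$$

The operator $P_k=\mathbf s\cdot\boldsymbol\sigma^k=N^{-1}\sum_j\boldsymbol\sigma^j\cdot\boldsymbol\sigma^k$ is a combination of swaps and the identity, so it commutes with $L_b$. It satisfies $P_k\circ\sigma_a^k=2(S_a+\sigma_a^k)/N$. Therefore

$$
\sum_kP_k\circ D_{ab}^k=i\Big[\sum_kP_k\circ\sigma_a^k,\,L_b\Big]=2\Big(1+\frac2N\Big)\partial_aL_b .\tag{S8}
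$$

Introduce the vectors

$$
v_{ab}^k=\Big[X_{ab}P_k-\frac12\sum_e\big(X_{ab}\circ n_e+X_{eb}\circ n_a\big)\sigma_e^k\Big]\psi .
$$

The coefficient of $\sigma_e^k$ is Hermitian, acts on $E$, and is symmetric in $a,e$. By Eq. (S7) it drops out of the following sum, and Eq. (S8) gives

$$
\sum_{k,a,b}{\rm Re}\,\langle v_{ab}^k|D_{ab}^k\psi\rangle=2\Big(1+\frac2N\Big)\sum_{a,b}\langle X_{ab}\partial_aL_b\rangle .
$$

By Lemma 1,

$$
v_{ab}^k=\frac12\sum_e\sigma_e^k\,(X_{ab}n_e-X_{eb}n_a)\,\psi+O(\varepsilon).
$$

The polynomials multiplying different $\sigma_e^k$ commute on $\psi$ up to $O(\varepsilon)$, while the Pauli operators anticommute. Cross terms in the norm therefore cancel to this order, and

$$
\sum_{k,a,b}\|v_{ab}^k\|^2=\frac N2\Big[\sum_b\langle|\mathbf X_b\times\mathbf n|^2\rangle+O(\varepsilon)\Big].
$$

Finally, sum the inequality $2\beta\,{\rm Re}\langle v|D\psi\rangle-\frac p4\|D\psi\|^2\le\frac{4\beta^2}p\|v\|^2$ over $k,a,b$, with $4\beta(1+2/N)=\lambda$. ∎

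### Proof of Theorem 1

For the current detuning define

$$
\nu=\frac{N\Gamma'}{2p},\qquad \zeta=\frac{2\chi N}{\lambda},\qquad u=\frac{\eta\Gamma N^2}{g}.
$$

Then $u+\zeta^2/\nu=N^2\mathcal C(d)/g\le1$ by Eq. (7). We choose

$$
\mathbf m'=\mathbf n\times\mathbf m,\qquad \mathbf q=\frac{\zeta\mathbf m-\nu\mathbf m'}{1+\nu},\qquad X_{ab}=\delta_{ab}+\delta_{az}q_b ,
$$

with Hermitian ordering. Since $\zeta^2\le\nu$, the coefficients of both $\mathbf q$ and $(\zeta\mathbf m-\mathbf q)/\sqrt\nu$ are bounded by 1 for every $d$. Lemma 1 thus applies uniformly in the detuning.

From $W=\sum_b\langle\partial_bL_b\rangle$ and $|\langle\mathbf q\cdot(\hat z\times\mathbf L)\rangle|=O(\sqrt W)$ we obtain

$$
W=\sum_{a,b}\langle X_{ab}\partial_aL_b\rangle-\langle\mathbf q\cdot\mathbf K\rangle+O(\sqrt W).
$$

Add $\lambda$ times this identity to Eq. (S5). The terms containing $\mathbf K$ obey

$$
\lambda\langle(\zeta\mathbf m-\mathbf q)\cdot\mathbf K\rangle-\Gamma'\langle|\mathbf K|^2\rangle\le\frac g\nu\langle|\zeta\mathbf m-\mathbf q|^2\rangle ,
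$$

and Lemma 2 bounds the remaining ones. By Lemma 1, the rate in Eq. (S3) is $g[u\langle|\mathbf m|^2\rangle+O(\varepsilon)]$. Including Eq. (S4), steps (ii)–(iv) together give

$$
\dot W+\lambda W\le g\langle\Phi\rangle+O(g\varepsilon+\lambda\sqrt W+N),\tag{S9}
$$

$$
\Phi=\frac{|\zeta\mathbf m-\mathbf q|^2}{\nu}+\sum_b|\mathbf X_b\times\mathbf n|^2+u|\mathbf m|^2 .
$$

By Lemma 1 we may simplify $\Phi$ as a commutative polynomial. We have $\mathbf m\cdot\mathbf m'=0$, $|\mathbf m'|^2=|\mathbf n|^2|\mathbf m|^2$, and

$$
\sum_b|\mathbf X_b\times\mathbf n|^2=2|\mathbf n|^2+2\,\mathbf q\cdot\mathbf m'+|\mathbf m|^2|\mathbf q|^2 .
$$

Substituting $\mathbf q$ gives

$$
\Phi=2|\mathbf n|^2+\Big[\frac{\zeta^2-\nu|\mathbf n|^2}{1+\nu}+u\Big]|\mathbf m|^2-(1-|\mathbf m|^2)|\mathbf q|^2 .
$$

Using $\zeta^2\le\nu(1-u)$ and $|\mathbf m|\le|\mathbf n|\le1$, we find

$$
\Phi\le2|\mathbf n|^2+\frac{\nu}{1+\nu}|\mathbf m|^2(1-|\mathbf n|^2)+\frac{u}{1+\nu}\le2+\frac u\nu .\tag{S10}
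$$

Because $1-|\mathbf m|^2=(1-|\mathbf n|^2)+n_z^2$, every discarded term is a bounded nonnegative combination of the forms $f^2$ and $f^2(1-|\mathbf n|^2)$. Lemma 1 therefore gives $\langle\Phi\rangle\le2+u/\nu+O(\varepsilon)$.

It remains to collect the errors. Put $R=W/(NG)$, and note that $G\ge2$ when $\delta\le1/16$. Then

$$
\frac u\nu=\frac{8p\eta}{NC}\le4\delta,\qquad \frac Ng\le4\delta,\qquad \varepsilon\le\delta(1+\sqrt R),\qquad \frac{\lambda\sqrt W}{g}\le2\delta\sqrt R .
$$

Dividing Eq. (S9) by $NG$ yields, for an absolute constant $c'$,

$$
\dot R\le\lambda\big[1-R+c'\delta(1+R)\big].\tag{S11}
$$

This inequality is affine in $R$, and its coefficients do not depend on the record or the controls. It therefore holds for $\overline R$, which step (i) cannot increase. The splitting error in the bound is $O(\Delta\tau^2)$ per bin at fixed model parameters. It is uniform in $d$ and in the memory size, because $\chi$, $\Gamma$, $\mathbf S$ and $W$ are bounded.

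A coherent spin state has $W=2N$, so $R(0)\le1$. Hence $\overline R\le(1+c'\delta)/(1-c'\delta)$ at every dose, which proves Theorem 1. ∎

If only $d=0$ is allowed, the same proof applies with $g=\eta CN^2$ and $G^2=\eta NC/(2p)$. At fixed $C$, $p$ and $0<\eta<1$ all errors again vanish as $N\to\infty$. This gives the statement on resonant probing in the main text.

### Proof of Theorem 2

Constants may now depend on $C$, $p$ and the final value of $T$.

In step (ii), measure $\mu_x$. The outcome $\pm1$ means that the atoms underwent the rotation $e^{\mp i\alpha S_z}$, which we reverse. The state then obeys Eq. (3) with $\Gamma\to\Gamma'$ and $H=\chi S_z^2+\Omega S_x$.

Set $\theta=G^{-1/2}$, $r=G^{3/2}/N$ and $\Lambda=\theta\chi N$, and use $T=\Lambda\tau$ as the running time. The hypothesis on $\eta$ says that $r\to0$. Equation (8) gives $d=C/(4pr)$ and

$$
\Lambda\theta^2=2p+O(r^2),\qquad \Gamma'N\theta^2=2p+O(r^2),\qquad\theta=O(r),\qquad N\theta^2=O(\Lambda).\tag{S12}
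$$

Define

$$
Z=\frac{2S_z}{\sqrt N},\qquad Y=\frac{2\theta S_y}{\sqrt N},\qquad w=\theta^2\Big(\frac N2-S_x\Big),
$$

so that $1-s_x=2r\theta w$. The exact commutators are

$$
[Z,Y]=-2i\theta s_x,\quad[s_x,Z]=-2ir\theta^2Y,\quad[s_x,Y]=\frac{2i\theta}NZ,\quad[w,Z]=i\theta Y,\quad[w,Y]=-i\theta^3Z,
$$

$$
i[H,Z]=\Lambda Y,\qquad i[H,Y]=\Lambda(Z\circ s_x-\theta^2Z),\qquad i[H,w]=\tfrac\Lambda2\,Z\circ Y .\tag{S13}
$$

**Moments of $Y$ and $Z$.** Let $B_\varphi=Z\cos\varphi+Y\sin\varphi$ and $M=1+\int_0^{2\pi}\langle B_\varphi^8\rangle\,d\varphi$. Call a product of boundedly many factors $Y,Z,s_x$ *admissible* if it has an even number $j\le8$ of factors $Y,Z$.

Every admissible product has expectation $O(M)$. We prove this by induction on $j$, and then on the number of factors $s_x$. The case $j=0$ is trivial.

- If $s_x$ is absent, symmetrize the product. The remainders have $j-2$ factors $Y,Z$. The symmetrized product is a linear combination of Fourier coefficients of $B_\varphi^j\ge0$, so its expectation is $O(M)$.
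- Otherwise, move every $s_x$ to the middle. The remainders have the same $j$ and fewer factors $s_x$. Since $\|s_x\|\le1$, the Cauchy–Schwarz inequality reduces the main term to the previous case.

The Hamiltonian maps $B_\varphi^8$ to $O(\Lambda)$ times admissible products. So does the collective dephasing, which acts as $-\frac{\Gamma'N}8[Z,[Z,\cdot\,]]$.

A local Pauli jump on atom $k$ replaces $B_\varphi$ by $B_\varphi+b_k$, where $b_k$ acts on that atom and has norm $O(N^{-1/2})$. The terms linear in $b_k$ sum over $k$ to admissible products. In the other terms, move the factors $b_k$ to the middle. Each commutator with $B_\varphi$ gives another single-atom operator, with a bound smaller by $O(N^{-1/2})$. The result is a bounded number of terms $B_\varphi^ib'B_\varphi^j$ with $i,j\le3$ and $\|b'\|=O(1/N)$. Their expectations sum over $k$ to $O(M)$.

Hence $dM/dT=O(M)$. Initially $B_\varphi$ is a sum of $N$ independent centered terms bounded by $N^{-1/2}$, so $M(0)=O(1)$. Thus $M=O(1)$ throughout.

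**Moments of $w$.** Let $M'=1+\langle w^4\rangle$. Commuting $w$ past $Y$ or $Z$ preserves the number of factors $Y,Z$. Consider a product with at most two factors $w$ and with two or four factors $Y,Z$. Moving the $w$'s to the left and applying Cauchy–Schwarz bounds its expectation by $O(M'^{1/2})$.

The Hamiltonian maps $w^4$ to $O(\Lambda)$ times terms $w^iAw^j$, with $i\le2$, $j\le1$ and $A$ quadratic in $Y,Z$. Their expectations are at most

$$
\langle w^{2i}\rangle^{1/2}\langle w^jA^\dagger Aw^j\rangle^{1/2}=O(M').
$$

Collective dephasing gives $O(\Lambda)$ times either $w^3s_x$ or products of two $w$'s and two $Y$'s. Local jumps change $w$ by $\pm\theta^2$ at a total rate $O(N)$, and contribute $O(N\theta^2M')=O(\Lambda M')$.

Therefore $dM'/dT=O(M')$, and $M'=O(1)$ because $M'(0)=1$. In particular,

$$
\langle[Z\circ(1-s_x)]^2\rangle^{1/2}=O(r\theta),\qquad \langle s_x\rangle=1-O(r\theta),\qquad \langle s_x^2\rangle=1-O(r\theta).\tag{S14}
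$$

**The squeezed component.** Let $Q=Z\sinh T-Y\cosh T$. Equation (S13) gives

$$
\partial_\tau Q+i[H,Q]=\Lambda\cosh T\,\big[Z\circ(1-s_x)+\theta^2Z\big].
$$

The dissipators map $Q^2$ exactly to

$$
2p\sinh^2T+\theta^2(1+\Gamma'Ns_x^2)\cosh^2T+Q\circ\big[(1+\Gamma')Y\cosh T-2pZ\sinh T\big].
$$

Put $V=\langle Q^2\rangle/\theta^2$, so that $V(0)=1$. Equations (S12) and (S14), together with Cauchy–Schwarz, give

$$
\frac{dV}{dT}=\cosh2T+O(r)(1+\sqrt V),\qquad\text{hence}\qquad V=1+\sinh T\cosh T+O(r).
$$

The dynamics and the initial state are invariant under a $\pi$ rotation about $x$, so the mean spin lies along $x$. The operator $\sqrt NQ/2$ is a transverse spin component multiplied by a factor of at least $\sinh T$. Consequently

$$
\xi^2\le\frac{\theta^2V}{\langle s_x\rangle^2\sinh^2T},
$$

which is Eq. (9). The largest transverse variance, in projection-noise units, is at most $\langle Z^2\rangle+\langle Y^2\rangle/\theta^2=O(G)$. The smallest is $O(1/G)$, so the noise area is bounded. ∎
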